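# Forward–backward diffusion converges to the hysteretic Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_t=P(u)_{xx}+g(u)$ on the line, with a general cubic-like $P$. For nondegenerate data in the two stable phases, with finitely many interfaces, we prove that the viscous and the lattice regularizations converge strongly, for all times, to the unique solution of a Stefan problem with hysteresis. Interfaces may move, stop, reverse and annihilate. We also prove that measure-valued entropy solutions with such data are unique. As an application, both regularizations select exactly one of the shock wavefronts of Berti, Corli and Malaguti: the one of least absolute speed.

## 1. Introduction and results

When $P$ increases, decreases and increases again, the equation
$$u_t=P(u)_{xx}+g(u),\qquad x\in\mathbb R,\ t>0,\tag{1.1}$$
is ill-posed, and it does not determine the motion of jumps. For example, Berti, Corli and Malaguti [BCM] construct a continuum of shock wavefronts with different speeds, and discuss competing rules for choosing one.

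The choice should come from a microscopic model. Two standard models are
$$u_t=(P(u)+\varepsilon^2u_t)_{xx}+g(u),\tag{1.2}$$
$$u_t=\Delta_\varepsilon P(u)+g(u),\qquad \Delta_\varepsilon f=\varepsilon^{-2}\big(f(\cdot+\varepsilon)-2f+f(\cdot-\varepsilon)\big).\tag{1.3}$$
In (1.3), $u$ is constant on the cells $[j\varepsilon,(j+1)\varepsilon)$. Since the work of Plotnikov [P] and Evans and Portilheiro [EP], the limit $\varepsilon\to0$ of (1.2) has been expected to be a free boundary problem with hysteresis. We prove this for both models.

### Hypotheses

Let $\alpha<\beta$ and $\delta_*>0$.

* $P$ is Lipschitz on $\mathbb R$ with constant $D$, and $P(\pm\infty)=\pm\infty$. It is strictly decreasing on $[\alpha,\beta]$, and $C^1$ with $P'>0$ outside $[\alpha,\beta]$. It is concave on $[\alpha-\delta_*,\alpha]$ and convex on $[\beta,\beta+\delta_*]$.
* $g$ is Lipschitz with compact support, $g\le0$ on $[\alpha-\delta_*,\alpha]$, and $g\ge0$ on $[\beta,\beta+\delta_*]$.

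These cover $P=u^3-u$, piecewise linear $P$, and $g\equiv0$. Put $B=P(\alpha)$, $A=P(\beta)$ and $M=\sup|g|$. We call values $u\le\alpha$ *low*, values $u\ge\beta$ *high*, and both *stable*.

**The data.** A bounded function $u$ belongs to $\mathcal X$ if the following hold.

* There is a finite set $S$ of *interfaces* such that $u$ is alternately low and high on the components of $\mathbb R\setminus S$.
* $v=P(u)$ is Lipschitz on $\mathbb R$.
* For some $\kappa>0$, with $d=\min(1,\operatorname{dist}(\cdot,S))$,
$$v\le B-\kappa d\ \text{ where $u$ is low},\qquad v\ge A+\kappa d\ \text{ where $u$ is high}.\tag{1.4}$$

Condition (1.4) is automatic if $u$ keeps a positive distance from $[\alpha,\beta]$.

**The hysteretic Stefan problem (HS).** A solution is a bounded distributional solution $u\in C([0,\infty);L^1_{loc})$ of (1.1), with $v=P(u)$ continuous, that has two further properties.

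1. There are times $0=t_0<\dots<t_m<t_{m+1}=\infty$ such that, on each compact subinterval of $[t_i,t_{i+1})$, we have $u(t)\in\mathcal X$ with uniform constants, and the interfaces are disjoint Lipschitz graphs $x=s_j(t)$.
2. (*Flow rule.*) For a.e. $t$, if $s_j$ moves into the low phase then $v(s_j(t),t)=B$. If it moves into the high phase then $v(s_j(t),t)=A$.

In particular, an interface is pinned while $A<v<B$ there. The Stefan condition is contained in (1.1).

**Theorem A.** *Let $u_0\in\mathcal X$.*

1. *Problem (HS) has exactly one solution $u$ with $u(0)=u_0$.*
2. *The only measure-valued entropy solution with datum $u_0$ (Definition 2.1) is $\delta_{u(x,t)}$.*
3. *Let $u^\varepsilon$ solve (1.2) or (1.3), with any uniformly bounded data converging to $u_0$ in $L^1_{loc}$. Then $u^\varepsilon\to u$ in $C([0,T];L^1_{loc})$ for every $T$.*

For the application, let $P\in C^2[0,1]$ and the bistable $g$ be as in [BCM]. In particular $0<\alpha<\beta<1$, $g(0)=g(1)=0$, $g<0$ on $(0,\alpha]$ and $g>0$ on $[\beta,1)$. Let $P(1)>P(0)$. By [BCM, Theorem 1.1], the shock wavefronts $\varphi(x-ct)$ from $1$ to $0$ are parametrized by the lower jump value $\varphi_\ell$, which ranges over a compact interval $\mathcal I$. Their speed $c^*(\varphi_\ell)$ is continuous and strictly decreasing.

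Assume also that $g$ is Lipschitz, $P'(0),P'(1)>0$ and $P''(\alpha)<0<P''(\beta)$. This holds in the invasion model of [BCM, §2]. Extend $P$ affinely and $g$ by zero.

**Theorem B.** *Solutions of (1.2) or (1.3) whose data converge as above to a shock profile $\varphi$ of speed $c$ converge to $\varphi(x-ct)$ if and only if $|c|=\min_{\mathcal I}|c^*|$. Up to translation, exactly one front has this property.*

### Previous results

The results in the first three items concern $g=0$.

* **The viscous limit.** Novick-Cohen and Pego [NP] solved (1.2) for fixed $\varepsilon$. Plotnikov [P] obtained subsequential limits as Young measures, which may mix all three phases. Evans and Portilheiro [EP] derived the flow rule assuming that the limit has a smooth sharp interface. Terracina [T2] showed that Plotnikov's solutions are not unique for unstable data, and stated uniqueness for stable data as open.
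* **The limit problem.** Local existence and uniqueness within a class of single-interface solutions were proved in [MTT] for piecewise linear $P$ (see also [T1]) and in [ST] for nonlinear $P$. Partial results on the singular limit are in [S, ST], and a related relay model is treated in [V]. According to the account in [GHJ], global existence was known only for standing interfaces, and the limit of (1.2) had not been justified even for trilinear $P$. Herrmann and Janßen [HJ] construct solutions for bilinear $P$ with an interface moving in one direction, and also list the viscous limit as open.
* **The lattice limit.** Convergence was known for standing interfaces [BGN]. For moving interfaces, Helmers and Herrmann [HH1, HH2] proved it for bilinear and trilinear $P$, with well-prepared data and one interface that cannot reverse.
* **Fronts.** For a polynomial example, [LHSW] constructs travelling waves of (1.2) near a shock front.

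Theorem A treats general nonlinear $P$, moving and colliding interfaces, and reaction terms, globally in time. Nothing is assumed about the structure of the limit. Part 2 answers Terracina's question on the line for data in $\mathcal X$, with the initial datum included in the entropy inequalities. We do not treat higher dimensions, jumps of $P(u_0)$, or the limit $t\to\infty$.

### Method and conventions

The main new tool is a two-point maximum principle for
$$\max_{a\le u(x)}P(a)-\min_{a\ge u(y)}P(a),\qquad x>y.$$
This quantity is at most $B-A$ on the diagonal. If it is strictly smaller off the diagonal, phases cannot mix (§§3–4). We then find the value of $v$ on moving interfaces (§5). This gives stronger entropy inequalities, and the same principle then gives a Lipschitz bound (§6). Uniqueness follows from an $L^1$ estimate in which the interfaces are aligned (§7).

We use Kruzhkov's ideas of doubling variables and of two-point gradient estimates, the chain rule argument of Alt and Luckhaus [AL], and Otto's doubling in time [O].

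"By symmetry" refers to $x\mapsto-x$ and to $(u,P,g)\mapsto(-u,-P(-\cdot),-g(-\cdot))$. Solutions take values in an interval $[-R,R]\supset P^{-1}[A,B]$, and we put $\Theta=P(R)-P(-R)$.

## 2. Entropy solutions

An *entropy* is a function $G\in C^1(\mathbb R^2)$ with $G_u(u,k)=h(P(u)-k)$, where $h\in C^1$ is nondecreasing. Let $H'=h$.

**Definition 2.1.** An *entropy solution* with datum $u_0$ is a measurable family of probability measures $\nu_{x,t}$ on some $[-R,R]$, with averages $\langle\cdot\rangle$, such that for every entropy:

**(E1)** For each $k\in C^2(\mathbb R\times[0,\infty))$,
$$\partial_t\langle G(u,k)\rangle\le\partial_x^2\langle H(P-k)\rangle+\langle h(P-k)(k_{xx}+g)+G_kk_t\rangle$$
in distributions, with initial value $G(u_0,k(\cdot,0))$. That is, the inequality holds on $\mathbb R^2$ if for $t<0$ we put $\nu=\delta_{u_0}$ and $k=k(\cdot,0)$, and replace the right side by zero.

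**(E2)** $\langle P\rangle\in L^2_{loc}([0,\infty);H^1_{loc})$.

**(E3)** $\langle P\,G(\cdot,0)\rangle=\langle P\rangle\langle G(\cdot,0)\rangle$ a.e.

Taking $G=\pm u$ gives $\partial_t\langle u\rangle=\partial_x^2\langle P\rangle+\langle g\rangle$. Condition (E3) is weaker than Plotnikov's requirement that $P$ be constant on $\operatorname{supp}\nu_{x,t}$.

**Lemma 2.2.** *The functions $u^\varepsilon$ in Theorem A exist globally and are uniformly bounded. Every Young measure they generate as $\varepsilon\to0$ is an entropy solution.*

*Proof.* Write (1.2) as
$$\varepsilon^2u_t=v-P(u),\qquad v=\frac{e^{-|x|/\varepsilon}}{2\varepsilon}*\big(P(u)+\varepsilon^2g(u)\big),$$
so that $u_t=v_{xx}+g(u)$. For (1.3) put $v=P(u)$. Both equations are ODEs in $L^\infty$ with Lipschitz right sides.

Take $R$ so large that $[-R,R]$ contains the data and $\operatorname{supp}g$, and that $P(-R)\le P+\varepsilon^2g\le P(R)$ on it for $\varepsilon\le1$. If $u$ is truncated to $[-R,R]$ in the nonlocal terms, the scalar ODE at each $x$ points inward at $\pm R$. Hence $|u^\varepsilon|\le R$.

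For (1.2), monotonicity of $h$ gives $h(P(u)-k)u_t\le h(v-k)u_t$. Therefore
$$\partial_tG(u,k)\le\partial_x^2H(v-k)+h(v-k)(k_{xx}+g)+G_kk_t.\tag{2.1}$$
For (1.3), convexity of $H$ gives (2.1) with $\Delta_\varepsilon$ in place of both second derivatives.

With $\Psi'=P$, the two energy identities are
$$\partial_t\Psi(u)+\varepsilon^2u_t^2+v_x^2=\tfrac12(v^2)_{xx}+vg,$$
$$\partial_t\Psi(u)+\frac1{2\varepsilon^2}\sum_\pm|v(\cdot\pm\varepsilon)-v|^2=\tfrac12\Delta_\varepsilon v^2+vg.$$
So, in $L^2$ on bounded sets, $\|v^\varepsilon-P(u^\varepsilon)\|\le C\varepsilon$ and
$$\|P(u^\varepsilon)(\cdot+a,\cdot)-P(u^\varepsilon)\|\le C(|a|+\varepsilon).\tag{2.2}$$
This gives (E1) and (E2).

Let $\varrho_\delta$ be a mollifier in $x$. By (2.1), $\varrho_\delta*G(u^\varepsilon,0)$ has time derivative bounded above. It is therefore bounded in $BV_{loc}$, and converges strongly along the subsequence for fixed $\delta$. By (2.2), inserting $\varrho_\delta$ changes the integral of $P(u^\varepsilon)G(u^\varepsilon,0)$ against a test function by $O(\delta+\varepsilon)$. This proves (E3). ∎

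**Lemma 2.3.** *For a.e. $(x,t)$, the measure $\nu_{x,t}$ is either a Dirac mass or supported in $P^{-1}[A,B]$. It is a Dirac mass if it is supported in one stable phase.*

*Proof.* Condition (E3) says that
$$\iint(P(u)-P(\bar u))(G(u,0)-G(\bar u,0))\,d\nu(u)\,d\nu(\bar u)=0.$$
Take $h(\xi)=(\xi-B)_+^2$. The integrand is nonnegative, and it is positive if $u\ne\bar u$ and $P(u)>B$. So $\nu$ is a Dirac mass if it charges $\{P>B\}$. The set $\{P<A\}$ is symmetric. For the last assertion take $G=u$. ∎

## 3. A two-point maximum principle

We use two choices of a function $\pi_u(a)$.

* **(I)** $\pi_u(a)=P(a)$.
* **(II)** For stable $u$ only: $\pi_u(a)=\min_{[a,u]}P$ if $a\le u$, and $\pi_u(a)=\max_{[u,a]}P$ if $a\ge u$.

In §§3–6, fix $h(\xi)=\xi_+^2$ and $H(\xi)=\xi_+^3/3$. Define
$$G^+(u,k)=\int_{-\infty}^uh(\pi_u(a)-k)\,da,\qquad G^-(u,k)=\int_u^\infty h(k-\pi_u(a))\,da,$$
$$p(u)=\max_{a\le u}\pi_u(a),\qquad q(u)=\min_{a\ge u}\pi_u(a).$$
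Thus $G^+(u,k)=0$ exactly when $p(u)\le k$. In case (II), $p=q=P$. In case (I),
$$(p,q)=(P,\min(P,A))\ \text{ on low values},\qquad (p,q)=(\max(P,B),P)\ \text{ on high values}.$$

Since $\pi_u$ is $D$-Lipschitz and $\pi_u(u)=P(u)$, the fundamental theorem of calculus gives
$$h(\pm(P(u)-k))\le\mp D\,G_k^\pm(u,k).\tag{3.1}$$
Consider the following inequalities, with initial values understood as in (E1):
$$\partial_t\langle G^\pm\rangle\le\partial_x^2\langle H(\pm(P-k))\rangle+\big\langle\pm h(\pm(P-k))(k_{xx}+g)+G^\pm_kk_t\big\rangle.\tag{3.2}$$
In case (I) they are instances of (E1). In case (II) we prove them in §5.

**Lemma 3.1.** *Let $\Omega\subset\mathbb R^2$ be bounded and open, and let $\omega(x,y,t)$ be $C^2$. Assume (3.2) for $t<T$; if $\omega$ does not depend on $t$, only time-independent $k$ are needed. Assume that on $\overline\Omega\cap\{x\ge y\}$, for $0\le t<T$:*

* *(a) $\omega_t\ge D(\omega_{xx}+M)_++D(\omega_{yy}+M)_+$;*
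* *(b) $\omega>\Theta$ on $\partial\Omega$;*
* *(c) $\omega(x,x,t)\ge B-A$ in case (I); in case (II), $\omega(x,x,t)\ge0$ and $\nu$ is a.e. a Dirac mass at a stable value;*
* *(d) $p(u_0(x))-q(u_0(y))\le\omega(x,y,0)$ a.e.*

*Then, for a.e. $t<T$ and a.e. $(x,y)\in\Omega$ with $x>y$,*
$$p(u)-q(\bar u)\le\omega(x,y,t)\qquad\text{for all }u\in\operatorname{supp}\nu_{x,t},\ \bar u\in\operatorname{supp}\nu_{y,t}.$$

*Proof.* Put
$$\Phi(u,\bar u,\omega)=\int_{-\infty}^u\int_{\bar u}^\infty h\big(\pi_u(a)-\pi_{\bar u}(\bar a)-\omega\big)\,d\bar a\,da,$$
and, for $f\in\{h,H\}$,
$$f_1=\int_{\bar u}^\infty f\big(P(u)-\pi_{\bar u}(\bar a)-\omega\big)\,d\bar a,\qquad f_2=\int_{-\infty}^uf\big(\pi_u(a)-P(\bar u)-\omega\big)\,da.$$
All integrands have bounded support. We have $\Phi=0$ exactly when $p(u)-q(\bar u)\le\omega$, and then $H_1=H_2=0$. By (3.1), $0\le h_1,h_2\le-D\Phi_\omega$.

Apply (3.2) with the plus sign in the variables $(x,t)$, with $k=\pi_{\bar u}(\bar a)+\omega(x,y,t)$. Integrate over $\bar a>\bar u$ and against $\nu_{y,t'}(d\bar u)$. Next apply (3.2) with the minus sign in the variables $(y,t')$, with $k=\pi_u(a)-\omega(x,y,t)$. Integrate over $a<u$ and against $\nu_{x,t}(du)$.

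Add the results, use test functions $\phi(x,y,t)\varrho_\delta(t-t')$, and let $\delta\to0$. The derivatives of $\varrho_\delta$ cancel. The other terms converge because translations are continuous in $L^1_{loc}$, and continuous functions of $(u,\bar u,\omega)$ are locally uniform limits of sums of products. Writing $\langle\!\langle\cdot\rangle\!\rangle$ for the average against $\nu_{x,t}\otimes\nu_{y,t}$, we get
$$\partial_t\langle\!\langle\Phi\rangle\!\rangle\le\partial_x^2\langle\!\langle H_1\rangle\!\rangle+\partial_y^2\langle\!\langle H_2\rangle\!\rangle+\langle\!\langle h_1(\omega_{xx}+g(u))+h_2(\omega_{yy}-g(\bar u))+\Phi_\omega\omega_t\rangle\!\rangle.$$
On $\Omega\cap\{x\ge y\}$, the last term is nonpositive by (a), and the initial value is zero by (d).

By (b) and $\omega_t\ge0$, the functions $\Phi,H_1,H_2$ vanish on $\Omega\cap\{x\ge y\}$ outside a fixed compact subset of $\Omega$. Let $0\le\zeta\in C_c^\infty(\Omega)$ equal $1$ near that subset. Let $\psi_\delta$ vanish on $(-\infty,0]$, with $\psi_\delta''$ a mollifier supported in $(0,\delta)$. Testing with $\zeta\psi_\delta(x-y)$ gives, for a.e. $t$,
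$$\iint\zeta\psi_\delta\langle\!\langle\Phi\rangle\!\rangle(t)\,dx\,dy\le\int_0^t\!\!\iint\zeta\,\psi_\delta''(x-y)\langle\!\langle H_1+H_2\rangle\!\rangle.$$
By continuity of translations again, the right side tends to the corresponding integral over $x=y$, with the measure $\nu_{x,t}\otimes\nu_{x,t}$.

This limit is zero. In case (II) that is immediate from (c). In case (I), Lemma 2.3 gives $p(u)-q(\bar u)\le B-A$ for $u,\bar u\in\operatorname{supp}\nu_{x,t}$. Indeed, $p\le B$ and $q\ge A$ on $P^{-1}[A,B]$, while $p=q$ outside it.

Hence $\iint_\Omega(x-y)_+\langle\!\langle\Phi\rangle\!\rangle\,dx\,dy=0$, which is the assertion. ∎

## 4. Interfaces stay sharp

In §§4–6, $\nu$ is any entropy solution with datum $u_0\in\mathcal X$. Let $S$ be the set of the $n$ interfaces of $u_0$, and let $L$ be the Lipschitz constant of $v_0=P(u_0)$.

**Proposition 4.1.** *There are $T,\kappa_1,C_0>0$ such that $\nu=\delta_u$ for $t<T$, for a function $u$ with the following properties. For a.e. $t$, $u(t)$ is alternately low and high, with interfaces $s_1(t)<\dots<s_n(t)$. These start from $S$, stay uniformly apart, and satisfy*
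$$|s_j(t)-s_j(t')|\le C_0|t-t'|^{1/2}.\tag{4.1}$$
*Moreover, $u(t)$ satisfies (1.4) with the constant $\kappa_1$.*

*Proof.* We use choice (I). Fix $\rho\le1/2$ such that
$$2\rho(L+\kappa)\le B-A,\qquad 2\rho(M+1)\le\kappa,$$
and the points of $S$ are more than $8\rho$ apart.

Say that $x_0$ has *type $+$* if no interface within distance less than $3\rho$ of $x_0$ has the low phase on its left. Define type $-$ by reflection. Every point has a type, and points at distance at least $3\rho$ from $S$ have both.

*The initial inequality.* Let $x_0$ have type $+$, let $x_0-\rho<y<x<x_0+\rho$, and put $z=x-y$. We claim that
$$p(u_0(x))-q(u_0(y))\le B-A-\kappa z.\tag{4.2}$$
Note that $Lz\le B-A-\kappa z$. There are three possible cases.

* If $y$ is high and $x$ is low, the left side is $v_0(x)-v_0(y)\le Lz$.
* If both are low, it is $\max(v_0(x)-v_0(y),\,v_0(x)-A)$. Here $d(x)\ge z$, so (1.4) gives (4.2).
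* If both are high, the argument is symmetric, with $d(y)\ge z$.

*The barrier.* Let $\Omega$ be the disc of radius $\rho$ about $(x_0,x_0)$, and put
$$\omega=B-A-\frac\kappa2z-\frac{M+1}2z^2+K\xi_+^3,\qquad \xi=(x-x_0)^2+(y-x_0)^2+K't-\frac{\rho^2}2.$$
Conditions (c) and (d) of Lemma 3.1 hold, and (b) holds for large $K$. Also
$$\omega_{xx}+M,\ \ \omega_{yy}+M\ \le\ -1+24K\xi_++6K\xi_+^2\ \le\ (144K^2+6K)\xi_+^2,$$
while $\omega_t=3KK'\xi_+^2$. So (a) holds for large $K'$. These constants do not depend on $x_0$.

For $t<T:=\rho^2/(4K')$ and $y<x$ in the *window* $(x_0-\rho/4,x_0+\rho/4)$, we have $\xi<0$. The lemma gives, a.e.,
$$p(u)-q(\bar u)\le B-A-\tfrac\kappa2(x-y),\qquad u\in\operatorname{supp}\nu_{x,t},\ \bar u\in\operatorname{supp}\nu_{y,t}.\tag{4.3}$$

*Separation of the phases.* If $u\ge\alpha$ and $\bar u\le\beta$, then $p(u)-q(\bar u)\ge B-A$. Fix a typical $t$. Let $X$ be the set of points of the window where $\operatorname{supp}\nu$ meets $[\alpha,\infty)$, and $Y$ the set where it meets $(-\infty,\beta]$. These sets cover the window, and (4.3) gives $\operatorname{ess\,sup}X\le\operatorname{ess\,inf}Y$.

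So the window consists of a purely high interval followed by a purely low one, either of which may be empty. For type $-$ the order is reversed. Windows with rational centres cover $\mathbb R$, so Lemma 2.3 gives $\nu=\delta_u$.

A window of both types contains only one phase. The centres within $3\rho$ of a point of $S$ share a type, so the phase changes at most once there.

*The interfaces.* By (1.1), for a.e. $t,t'$ and also for $t'=0$,
$$\Big|\int\phi\,(u(t)-u(t'))\Big|\le C|t-t'|\int(|\phi''|+|\phi|).$$
First take for $\phi$ a bump in a window of both types. After reducing $T$, every such window keeps its initial phase. Hence there is exactly one interface $s_j(t)$ near each point of $S$.

Next take a bump between $s_j(t)$ and $s_j(t')$. If $\ell$ is their distance, we get $(\beta-\alpha)\ell\le C|t-t'|/\ell$. This is (4.1).

*Nondegeneracy.* Let $x$ be low at time $t$, and take a window centred within $\rho/8$ of $x$, say of type $+$. Use (4.3) with a low point $y<x$ such that $x-y\ge\frac12\min(\rho/8,\min_j|x-s_j(t)|)$. Since $q(u(y,t))\le A$, we obtain the first half of (1.4). The second half is symmetric. ∎

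From now on $v=P(u)$. By (E2), $v\in L^2(0,T;H^1_{loc})$.

## 5. The value of $v$ on a moving interface

Put $u(t)=u_0$ for $t<0$, and $u^\tau(t)=u(t-\tau)$. Let $\Sigma_\tau^\uparrow\subset\mathbb R\times(0,T)$ be the set where $u^\tau$ is low and $u$ is high. Let $\Sigma_\tau^\downarrow$ be the set where the reverse holds, and let $\Sigma_\tau$ be their union.

We use the classical local maximum principle [L, Theorem 6.17] in the following form. Let $Q$ be a rectangle of width $3r$ and duration $2r^2$. Let $w\ge0$ be bounded, with $w_x\in L^2(Q)$ and $w_t\le(bw_x)_x+M$, where $b$ lies between two positive constants. Then, on the middle third of $Q$ and in the later half of its time interval,
$$w\le C\Big(\frac1{|Q|}\int_Qw^2\Big)^{1/2}+CMr^2.\tag{5.1}$$

**Lemma 5.1.** *For each $\eta>0$, as $\tau\to0$,*
$$|\Sigma_\tau^\uparrow\cap\{v\le B-4\eta\}|+|\Sigma_\tau^\downarrow\cap\{v\ge A+4\eta\}|=o(\tau).$$

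*Proof.* By symmetry it suffices to treat $\Sigma^\uparrow_\tau$ near one interface $s$ with the high phase on its left. We may assume $4\eta<B-A$. Put
$$r=\sqrt\tau,\qquad N=C_0+3,\qquad e(t)=\int_{|x-s(t)|<2Nr}v_x^2\,dx.$$
Then $\int_0^Te\,dt\to0$ as $r\to0$. For a small $\delta>0$, call $t\in(2\tau,T)$ *good* if
$$r\,e(t)+r\,e(t-\tau)+\frac1r\int_{t-2\tau}^te\le\delta.$$
The other times in $(0,T)$ have measure at most $2\tau+4r\delta^{-1}\int e=o(r)$. By (4.1), they contribute $o(\tau)$ to $|\Sigma^\uparrow_\tau|$.

Fix a good $t$ such that $t$ and $t-\tau$ are Lebesgue times of $u$ in $L^1_{loc}$. Translate so that $s(t-\tau)=0$, and put $I=(-Nr,Nr)$. It suffices to prove the following for small $\delta$ and $r$:
$$\text{if } v(\cdot,t)\le B-4\eta\text{ somewhere in }I,\text{ then }s(t)\le0.$$

During $[t-2\tau,t]$, the interval $I_-=(-Nr,-C_0r)$ is high and $I_+=-I_-$ is low. Let $J_\pm$ be their middle thirds. The oscillation of $v(\cdot,t')$ on $I$ is at most $(2Nr\,e(t'))^{1/2}$. So $v(\cdot,t)\le B-3\eta$ on $I$.

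By (1.1) and the Cauchy–Schwarz inequality, the average of $u$ against a bump of unit mass in $I_-$ changes by at most $C\sqrt\delta+2M\tau$ during $[t-2\tau,t]$. Hence, for a.e. $t'$ in this interval, $v(\cdot,t')\le B-2\eta$ somewhere in $I_-$. Therefore
$$(v(\cdot,t')-B+2\eta)_+^2\le2Nr\,e(t')\quad\text{on }I.\tag{5.2}$$
In particular $v(\cdot,t-\tau)\le B$ on $I$.

Let $u_*>\beta$ satisfy $P(u_*)=B-2\eta$, and put $w=(u-u_*)_+$. Use (E1) with $k=P(u_*)$ and with its monotone function tending to the Heaviside function. On $Q=I_-\times(t-2\tau,t)$ this gives $w_t\le(bw_x)_x+M$ with $b=P'(u_*+w)$. The bounds on $b$ do not depend on $r$ or $\delta$. By (5.2), the mean of $w^2$ on $Q$ is at most $C\delta$. So (5.1) gives
$$v\le B\quad\text{on }J_-\times(t-\tau,t).$$
On $J_+$ we have $v\le B-\kappa_1r$ by (1.4).

Now take
$$k(x)=B-\frac{\kappa_1}{2N}x-\frac M2x^2.$$
For small $r$, we have $k>B$ on $(-Nr,0)$ and $B-\kappa_1\min(x,r)\le k<B$ on $(0,Nr)$. Thus, with choice (I):

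* $G^+(u,k)=0$ on $I$ at time $t-\tau$;
* $H(v-k)=0$ on $J_\pm\times(t-\tau,t)$;
* $k_{xx}+g\le0$.

Test (3.2) with a cutoff whose derivative is supported in $J_-\cup J_+$. We obtain $p(u(x,t))\le k(x)$ between $J_-$ and $J_+$. For $x>0$ this forces $u(x,t)$ to be low. Hence $s(t)\le0$. ∎

**Lemma 5.2.** *For $t<T$, the inequalities (3.2) hold with choice (II) and time-independent $k$.*

*Proof.* Let $f(x,\xi)$ be locally Lipschitz and nondecreasing in $\xi$. Let $G(x,u)$ satisfy $G_u=f(x,P(u))$ on each stable phase. Put
$$E_\tau=G(x,u)-G(x,u^\tau)-f(x,v)(u-u^\tau).$$
Since $G$ is convex on each phase, $E_\tau\le0$ outside $\Sigma_\tau$.

The quotient $(u-u^\tau)/\tau$ is a time average of $1_{t>0}(v_{xx}+g(u))$, and converges to it in $L^2H^{-1}_{loc}$. As $f(x,v)\in L^2H^1_{loc}$, it follows that
$$\partial_tG(x,u)-1_{t>0}f(x,v)(v_{xx}+g(u))=\lim_{\tau\to0}E_\tau/\tau\tag{5.3}$$
in distributions on $\mathbb R\times(-\infty,T)$. Fix a test function $\phi\ge0$.

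*First, the measure of $\Sigma_\tau$.* Take $G=\Psi$, where $\Psi'=P$. Then $E_\tau=\int_{u^\tau}^u(P(a)-v)\,da$. On $\Sigma_\tau^\uparrow\cap\{v>B-4\eta\}$ we have $P(a)\le\max(B,v)\le v+4\eta$ for $a\le u$. Hence there
$$E_\tau\le8R\eta-\int_\alpha^\beta(B-P).$$
A symmetric bound holds on $\Sigma^\downarrow_\tau$. Fix $\eta$ small. By Lemma 5.1, $E_\tau$ is below a negative constant on $\Sigma_\tau$, except on a set of measure $o(\tau)$ where it is bounded. The limit (5.3) is finite, so
$$\iint_{\Sigma_\tau}\phi=O(\tau).\tag{5.4}$$

*Second, the entropy $G^+$.* Take $G=G^+(u,k(x))$ with choice (II), and put $\check P(a)=\min_{[a,\infty)}P$. For $a\le u$, we have $\pi_u=P$ if $u$ is low, and $\pi_u=\check P$ if $u$ is high. So (5.3) applies with $f=h(\xi-k(x))$.

On $\Sigma_\tau^\uparrow$,
$$E_\tau=\int_{-\infty}^{u^\tau}[h(\check P-k)-h(P-k)]\,da+\int_{u^\tau}^u[h(\check P-k)-h(v-k)]\,da\le0.$$
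On $\Sigma^\downarrow_\tau$,
$$E_\tau=\int_{-\infty}^{u}[h(P-k)-h(\check P-k)]\,da+\int_u^{u^\tau}[h(v-k)-h(\check P-k)]\,da\le C(v-A)_+.$$
The last bound holds because $P-\check P\le(v-A)_+$ for $a\le u$, and $v-\check P\le(v-A)_+$ for $a\ge u$.

By Lemma 5.1 and (5.4), $\limsup\tau^{-1}\iint\phi E_\tau\le C\eta$ for every $\eta>0$. Hence
$$\partial_tG^+\le h(v-k)(v_{xx}+g)\le\partial_x^2H(v-k)+h(v-k)(k_{xx}+g),$$
including the initial value. The inequality for $G^-$ follows by symmetry. ∎

## 6. Every entropy solution solves (HS)

### Short times

Let
$$\omega_0(z)=L_1z-\tfrac{M+1}2z^2,\qquad L_1=L+\Theta+M+2.$$
Then $\omega_0(1)>\Theta$, and at $t=0$ we have
$$|v(x,t)-v(y,t)|\le\omega_0(|x-y|)\qquad\text{for }|x-y|\le1.\tag{6.1}$$
For $0<\mu\le1/2$, apply Lemma 3.1 with choice (II) and
$$\omega=\omega_0(x-y)+\mu(x^2+y^2),\qquad\Omega=\{|x-y|<1,\ \mu(x^2+y^2)<\Theta+1\}.$$
Letting $\mu\to0$ and reflecting, we find that (6.1) holds for a.e. $t<T$, **with the same $\omega_0$**.

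In particular $|v_x|\le L_1$. So, for every interval $J$,
$$\Big|\int_J(u(t')-u(t))\Big|\le(2L_1+M|J|)\,|t'-t|.\tag{6.2}$$
This implies
$$|\dot s_j|\le\frac{2L_1}{\beta-\alpha},\qquad|v(x,t')-v(x,t)|\le C|t'-t|^{1/2},\tag{6.3}$$
where $C$ depends only on $P,g,R,L_1$ and $n$.

For the first bound, take $J$ between $s_j(t)$ and $s_j(t')$. For the second, suppose $v(x,t')-v(x,t)=\eta>0$. Then $v(t')-v(t)\ge\eta/2$ on an interval $J$ of length $\eta/(2L_1)$. So $u(t')-u(t)\ge\eta/(2D)$ on $J$, except on the set that changed phase, which has measure at most $C|t'-t|$. Now (6.2) gives $\eta^2\le C|t'-t|$.

Thus $v$ is continuous, $u\in C([0,T];L^1_{loc})$, and $u(t)\in\mathcal X$ with uniform constants.

To check the flow rule, let $s$ have the high phase on its left, and suppose $v(s(t_0),t_0)<B$. By continuity and Lemma 5.1, $\int(s(t)-s(t-\tau))_+\,dt=o(\tau)$ over a neighbourhood of $t_0$. Hence $\dot s\le0$ a.e. there. The other cases are symmetric. So $u$ solves (HS) on $[0,T]$.

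### All times

Let $t^*$ be the supremum of the $T$ such that, on $[0,T]$, $\nu=\delta_u$ for a solution of (HS) that has $n$ disjoint interfaces, uniform constants, and satisfies (6.1). Suppose $t^*<\infty$.

The derivation of (6.3) applies on all of $[0,t^*)$. So $v$ extends uniformly continuously to $t^*$, the $s_j$ extend, and $u(t)\to u(t^*)$ in $L^1_{loc}$. By this strong convergence, $\nu$ restricted to $t>t^*$ is an entropy solution with datum $u(t^*)$. It remains to verify (1.4) for $u(t^*)$, whose interfaces are the points where its phase changes.

Choose $\eta>0$ with $B-2\eta>\max(A,P(\alpha-\delta_*))$. Choose $\rho\le1$ and $t_1<t^*$ so that $v$ oscillates by less than $\eta$ on every $I\times[t_1,t^*]$ with $|I|=\rho$. Require also that every phase interval of $u(t^*)$ be longer than $2\rho$.

Let $t_2\in[t_1,t^*]$. Let $I=(a,a+\rho)$ be low at time $t_2$, with $v(\cdot,t_2)>B-\eta$ somewhere in $I$. Then $v>B-2\eta>A$ on $I\times[t_1,t_2]$. By the flow rule, the measure of the high part of $I$ is nondecreasing during this time. It vanishes at $t_2$, so $I$ is low throughout. Consequently $v\le B$ and $g(u)\le0$ on $I\times[t_1,t_2]$.

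Put
$$\phi(x)=\sin\frac{\pi(x-a)}\rho,\qquad k=B-\kappa_2e^{-D\pi^2(t-t_1)/\rho^2}\phi.$$
Since $u(t_1)\in\mathcal X$, we have $v\le k$ on $I$ at time $t_1$, for some $\kappa_2>0$ independent of $I$ and $t_2$.

On $I$ we have $k_t=Dk_{xx}\ge0$. So (3.1) and (3.2), with choice (I), give $\partial_tG^+\le\partial_x^2H(v-k)$. Test with $\phi1_I$. The boundary terms vanish because $v\le B=k$ on $\partial I$, and $\phi''\le0$. Hence $G^+=0$ at time $t_2$, and so
$$B-v(x,t_2)\ge\kappa_3\operatorname{dist}(x,\partial I)\qquad\text{on }I,$$
with $\kappa_3>0$ independent of $I$ and $t_2$.

Each low point $x$ of $u(t^*)$ lies in a low interval $I$ of length $\rho$ with $\operatorname{dist}(x,\partial I)\ge\min(\rho/2,d(x))$. Either $v(x,t^*)\le B-\eta$, or the last bound applies. Together with the symmetric statement, this proves $u(t^*)\in\mathcal X$.

If no interfaces meet at $t^*$, the same constants work for all $t_2$ near $t^*$. The short-time result at $t^*$ then contradicts the definition of $t^*$. So some interfaces meet, and $u(t^*)$ has fewer than $n$ interfaces. We restart from $u(t^*)$, which can happen only finitely often. We have proved:

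**Proposition 6.1.** *Every entropy solution with datum in $\mathcal X$ equals $\delta_u$ for a global solution $u$ of (HS).*

## 7. Uniqueness for (HS)

**Proposition 7.1.** *Two solutions $u,\bar u$ of (HS) with the same datum coincide.*

*Proof.* By continuity in $L^1_{loc}$, it suffices to prove this on a short interval $[0,T]$.

*An integrable gradient bound.* Off the interfaces, $|u_x|\le C/P'(u)$. Let $b$ be the inverse of the low branch of $P$. By (1.4) and concavity near $\alpha$, on the low side of an interface
$$1/P'(u)\le C+b'(B-\kappa d)\quad\text{for small }d.$$
This is integrable in $d$, and the high side is symmetric. So both solutions satisfy $|u_x|\le m(d)$ off their interfaces, for a fixed $m\in L^1(0,1)$ that is bounded away from $d=0$. In particular they have uniformly bounded variation on unit intervals.

*Aligning the interfaces.* Consider corresponding interfaces $s,\bar s$, say with the high phase on the left. For $|y|<2\rho$, with $\rho$ small, put
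$$w(y,t)=u(s(t)+y,t),\qquad W=P(w),\qquad\theta(t)=W(0,t).$$
Define $\bar w,\bar W,\bar\theta$ in the same way from $\bar u,\bar s$. The jump $w(0^-)-w(0^+)$ is a continuous function $\Lambda(\theta)\ge\beta-\alpha$ of $\theta\in[A,B]$. Writing $w'$ for the derivative off $y=0$, we have
$$w_t=W_{yy}-\sigma\,\delta_{y=0}+F,\qquad F=\dot s\,w'+g(w),\qquad \sigma=\Lambda(\theta)\dot s.\tag{7.1}$$
By the flow rule, $\sigma=\Lambda(B)\dot s_+-\Lambda(A)\dot s_-$. Hence
$$|\sigma-\bar\sigma|\ge(\beta-\alpha)|\dot s-\dot{\bar s}|.\tag{7.2}$$
The flow rule also gives, for a.e. $t,t'$,
$$\theta(t)>\bar\theta(t')\ \Longrightarrow\ \dot s(t)\ge0\ge\dot{\bar s}(t'),\tag{7.3}$$
and the same with the two solutions exchanged.

*Doubling in time.* Evaluate unbarred functions at $t$ and barred ones at $t'$. Let $h_\delta$ be smooth nondecreasing approximations of $1_{(0,\infty)}$ that vanish on $(-\infty,0]$.

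No point $y$ changes phase. So the argument for (5.3) applies to (7.1), with $E_\tau\le0$ everywhere. Here the time averages of $F$ and $\sigma$ converge in $L^1$. We obtain
$$\partial_t\int_{\bar w}^wh_\delta(P(a)-\bar W)\,da\le h_\delta(W-\bar W)\,(W_{yy}-\sigma\delta_{y=0}+F),$$
$$\partial_{t'}\int_{\bar w}^wh_\delta(W-P(a))\,da\le-h_\delta(W-\bar W)\,(\bar W_{yy}-\bar\sigma\delta_{y=0}+\bar F).$$
By (7.3), the sum of the terms at $y=0$ is nonpositive. Adding and letting $\delta\to0$ gives
$$(\partial_t+\partial_{t'})(w-\bar w)_+\le\partial_y^2(W-\bar W)_++1_{w>\bar w}(F-\bar F).\tag{7.4}$$

Let $\zeta\in C_c^\infty(-2\rho,2\rho)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $[-\rho,\rho]$. Test (7.4) with $\zeta$, and write
$$\dot sw'-\dot{\bar s}\bar w'=\dot s(w-\bar w)'+(\dot s-\dot{\bar s})\bar w'.$$
Integrate the first term by parts on each side of $0$. The boundary term is at most $|\dot s|\,|\Lambda(\theta)-\Lambda(\bar\theta)|$ in absolute value. It vanishes if $\theta=\bar\theta$. Otherwise $|\dot s|\le|\dot s-\dot{\bar s}|$ by (7.3).

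Now restrict to $t=t'$ by mollification, and put $Y_\pm(t)=\int\zeta(w-\bar w)_\pm\,dy$. In distributions,
$$\dot Y_\pm\le\mathcal R:=C\int_{|y|<2\rho}|w-\bar w|\,dy+\eta\,|\dot s-\dot{\bar s}|,$$
where
$$\eta=2\int_0^{2\rho}m+\sup_{t,t'\le T}|\Lambda(\theta(t))-\Lambda(\bar\theta(t'))|.$$
Choose $\rho$, and then $T$, so small that $3\eta\le(\beta-\alpha)/2$ and all interfaces stay within $\rho/4$ of their initial positions.

*Recovering the interface velocity.* Subtract the two equations (7.1) and test with $\zeta$. The same estimates give
$$|\dot Y_+-\dot Y_-+\sigma-\bar\sigma|\le\mathcal R.$$
Put $Y=Y_++Y_-$. Since $\dot Y=2\dot Y_-+(\dot Y_+-\dot Y_-)$, we get $\dot Y\le3\mathcal R-(\sigma-\bar\sigma)$. Likewise $\dot Y\le3\mathcal R+(\sigma-\bar\sigma)$. Thus $\dot Y+|\sigma-\bar\sigma|\le3\mathcal R$ as measures. By (7.2),
$$\frac d{dt}\Big(Y+\frac{\beta-\alpha}2|s-\bar s|\Big)\le C\int_{|y|<2\rho}|w-\bar w|\,dy.\tag{7.5}$$

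*Conclusion.* Let $\|\cdot\|$ be the $L^1$ norm with weight $e^{-\sqrt{1+x^2}}$. Let $\zeta_0$ be this weight times a cutoff that vanishes within $\rho/3$ of $S$ and equals $1$ beyond distance $\rho/2$. On its support, $u$ and $\bar u$ stay in the same phase. So (7.4) holds there in the fixed frame, with $F=g(u)$. Therefore $Y_0=\int\zeta_0|u-\bar u|$ satisfies $\dot Y_0\le C\|u-\bar u\|$.

Let $\mathcal E$ be the sum of $Y_0$ and of the bracket in (7.5) over all interfaces. Shifting $\bar u$ by $s-\bar s$ costs at most $C|s-\bar s|$ in $L^1_{loc}$, by the variation bound. Hence $\|u-\bar u\|\le C\mathcal E$, and the right side of (7.5) is at most $C\mathcal E$.

So $\dot{\mathcal E}\le C\mathcal E$. Since $\mathcal E$ is continuous and $\mathcal E(0)=0$, we get $\mathcal E=0$. ∎

## 8. Proofs of the theorems

**Proof of Theorem A.** Entropy solutions exist by Lemma 2.2. Propositions 6.1 and 7.1 then give parts 1 and 2. Every Young measure generated by $u^\varepsilon$ is $\delta_u$, so $u^\varepsilon\to u$ in $L^1_{loc}(\mathbb R\times[0,\infty))$.

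For uniformity in time, let $t_\varepsilon\to t$. Along a subsequence, $u^\varepsilon(t_\varepsilon)$ generates a Young measure $\mu_x$, and $u^\varepsilon(t')\to u(t')$ in $L^1_{loc}$ for a.e. $t'$ and for $t'=0$. Integrate (2.1) from such a $t'$ to $t_\varepsilon$, with $k$ constant. Let $\varepsilon\to0$ and then $t'\uparrow t$, or take $t'=0$ if $t=0$. This gives
$$\int G(a,k)\,d\mu_x(a)\le G(u(x,t),k)\quad\text{for a.e. }x.$$

With $G=\pm u$, we see that $\mu_x$ has mean $u(x,t)$. At a low point, use $G^+$ with choice (I) and rational $k\in(v(x,t),B)$. This shows that $\mu_x$ is supported in $(-\infty,u(x,t)]$, so $\mu_x=\delta_{u(x,t)}$. High points are symmetric. Hence $u^\varepsilon(t_\varepsilon)\to u(t)$ in $L^1_{loc}$, which proves part 3. ∎

**Proof of Theorem B.** We use the following facts from [BCM, §§4–5].

* A profile decreases and has one jump, from $\varphi_r\in[\beta,1]$ to $\varphi_\ell\in[0,\alpha]$. Every such pair with $P(\varphi_r)=P(\varphi_\ell)$ occurs.
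* The flux $Z=P(\varphi)'\le0$ is a continuous function of $\varphi\in[0,\varphi_\ell]\cup[\varphi_r,1]$, with $Z(0)=Z(1)=0$.
* It satisfies
$$\tfrac12(Z^2)'=-cZ-P'g,\qquad c\,(\varphi_r-\varphi_\ell)=Z(\varphi_\ell)-Z(\varphi_r).\tag{8.1}$$

Every profile belongs to $\mathcal X$. Indeed, $Z$ is bounded, and (1.4) could fail only if $\varphi_\ell=\alpha$ with $Z(\alpha)=0$, or $\varphi_r=\beta$ with $Z(\beta)=0$. In the first case the second relation in (8.1) gives $c\ge0$. Then $(Z^2)'>0$ on $(0,\alpha)$, contradicting $Z(\alpha)=0$. The second case is symmetric.

By Theorem A, convergence to $\varphi(x-ct)$ is therefore equivalent to the flow rule. For a front, this rule reads
$$c=0,\qquad\text{or}\quad c>0\text{ and }\varphi_\ell=\alpha,\qquad\text{or}\quad c<0\text{ and }\varphi_r=\beta.$$
In the second case $\varphi_\ell=\max\mathcal I$, and in the third $\varphi_\ell=\min\mathcal I$. Since $c^*$ decreases, the front minimizes $|c^*|$ in all three cases.

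Conversely, $|c^*|$ has exactly one minimizer. If its speed is zero, the flow rule holds. If its speed is positive, then $\varphi_\ell=\max\mathcal I$, so $\varphi_\ell=\alpha$ or $\varphi_r=1$. The latter would give $c\le0$ by (8.1). Hence $\varphi_\ell=\alpha$, and the flow rule holds. A negative speed is symmetric. ∎

In particular, the minimal-speed criterion suggested in [BCM] agrees with the dynamics of (1.2) and (1.3) exactly when all admissible speeds are nonnegative.
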